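\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Minimizing odd cycles and $6$-cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a problem of Linial and Morgenstern, Ma and Tang made two conjectures on the minimum density of $\ell$-cycles in tournaments whose density of $3$-cycles is $s$. The first concerns $\ell\not\equiv 2\bmod 4$, and they proved it when $s$ is close to its maximum value $1/8$. The second concerns $\ell\equiv 2\bmod 4$.

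We prove that for every odd $\ell$ and every $s$, the density of $\ell$-cycles is at least $2^{-\ell}(8s)^{(\ell-1)/2}-o(1)$. For all odd lengths, this confirms the first conjecture at every density $s=1/(8k^2)$, where we also find all extremal limits, and asymptotically as $s\to0$. For even $\ell$ we obtain the same bound up to a factor of $6$. We then disprove the second conjecture for every $\ell\equiv 2\bmod 4$. For $\ell=6$ we determine the true minimum at infinitely many densities. It is attained by transitive blow-ups of carousel tournaments.
\end{abstract}

\section{Introduction}
This paper is about how few directed cycles a tournament can have. We write $C_\ell$ for the directed cycle of length $\ell$, and $t(C_\ell,T)$ for the probability that a uniformly random map from $V(C_\ell)$ to the vertex set of a tournament $T$ sends arcs to arcs. A {\it carousel tournament} has vertex set $\mathbb{Z}_N$ for an odd $N$, with arcs from each $i$ to $i+1,\dots,i+\frac{N-1}{2}$.

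The largest possible value of $t(C_\ell,T)$ is now known asymptotically for every $\ell$. Kendall and Babington Smith \cite{KS} showed that $t(C_3,T)\le 1/8$, and Komarov and Mackey \cite{KM} treated $5$-cycles. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} proved that random tournaments are optimal whenever $4\nmid\ell$, and Fang and Huang \cite{FH} recently proved that carousel tournaments are optimal when $4\mid \ell$.

Much less is known about the minimum. Following Linial and Morgenstern \cite{LM}, one fixes the density of $3$-cycles. For $s\in[0,1/8]$, let $\varphi_\ell(s)$ be the infimum of $\liminf t(C_\ell,T_n)$ over all sequences of tournaments with $|V(T_n)|\to\infty$ and $t(C_3,T_n)\to s$. For $z\in(0,1]$, put $k=\lfloor 1/z\rfloor$ and $y=1-kz$, and define the continuous increasing function $g_\ell$ on $[0,1/8]$ by $g_\ell(0)=0$ and
\begin{equation}\label{eq:g}
g_\ell\Big(\frac{kz^3+y^3}{8}\Big)=\frac{kz^\ell+y^\ell}{2^\ell}.
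\end{equation}
Take $k$ parts of relative size $z$ and one of relative size $y$, order them transitively, and put a random tournament on each part. This shows that $\varphi_\ell\le g_\ell$. Linial and Morgenstern conjectured that equality holds for $\ell=4$, and Ma and Tang extended this as follows.

\begin{conj}[Ma and Tang \cite{MT}]\label{conj:1}
If $\ell\ge4$ and $\ell\not\equiv2\bmod 4$, then $\varphi_\ell=g_\ell$.
\end{conj}

When $\ell\equiv 2\bmod 4$, it is better to put a carousel tournament on each part. This multiplies the density of $\ell$-cycles by $1-\gamma_\ell$, where
$$\gamma_\ell=2\sum_{i\ge1}\Big(\frac{2}{(2i-1)\pi}\Big)^{\ell}.$$

\begin{conj}[Ma and Tang \cite{MT}]\label{conj:2}
If $\ell\ge6$ and $\ell\equiv2\bmod 4$, then $\varphi_\ell=(1-\gamma_\ell)\,g_\ell$.
\end{conj}

Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} proved Conjecture~\ref{conj:1} for $\ell=4$ and $s\ge 1/72$. Ma and Tang \cite{MT} proved it for all relevant $\ell$ when $s\ge\frac18-\frac1{10\ell^2}$. They remarked that their method reaches $s\ge1/72$ for $\ell=5$, and $s\ge \frac18-O(\frac1\ell)$ for $\ell\equiv0,1\bmod 4$. In all of these cases the extremal construction has at most three parts.

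Our main result applies to every odd length and to any number of parts. Here and below, $o(1)$ refers to $|V(T)|\to\infty$ with $\ell$ fixed.

\begin{theo}\label{thm:odd}
For every odd $\ell\ge5$, every tournament $T$ satisfies
$$t(C_\ell,T)\ge 2^{-\ell}\big(8\,t(C_3,T)\big)^{(\ell-1)/2}-o(1).$$
\end{theo}

\begin{coro}\label{cor:odd}
Let $\ell\ge5$ be odd. Then $\varphi_\ell(s)=g_\ell(s)$ whenever $s=1/(8k^2)$ for a positive integer $k$. Moreover, $(1-\ell\sqrt s\,)\,g_\ell(s)\le\varphi_\ell(s)\le g_\ell(s)$ for all $s\in[0,1/8]$.
\end{coro}

In the analogy with the Erd\H{o}s--Rademacher problem drawn in \cite{LM}, Theorem~\ref{thm:odd} corresponds to Goodman's bound \cite{Goodman}, which is sharp for all balanced complete multipartite graphs. Theorem~\ref{thm:equality} describes the extremal limits at $s=1/(8k^2)$: they consist of $k$ equal parts, ordered transitively, each of which is regular. For even lengths we lose a constant factor that depends on neither $\ell$ nor $s$.

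\begin{theo}\label{thm:even}
For every even $\ell\ge4$, every tournament $T$ satisfies
$$t(C_\ell,T)\ge \tfrac16\cdot2^{-\ell}\big(8\,t(C_3,T)\big)^{(\ell-1)/2}-o(1).$$
\end{theo}

These results do not prove Conjecture~\ref{conj:1} in full. They give no exact value for odd $\ell$ between the densities $1/(8k^2)$, and none for $4\mid\ell$. Conjecture~\ref{conj:2}, on the other hand, turns out to be false for every length.

\begin{theo}\label{thm:false}
Let $\ell\ge 6$ with $\ell\equiv2\bmod 4$, and let $k\ge1$ be an integer. There is $\epsilon>0$ such that $\varphi_\ell(s)<(1-\gamma_\ell)\,g_\ell(s)$ whenever $\frac1{8k^2}-\epsilon<s<\frac1{8k^2}$.
\end{theo}

The basic counterexample exchanges the roles of the two ingredients in the conjectured construction. A {\it transitive blow-up} of a tournament replaces its vertices by transitive tournaments of one large order. For instance, transitive blow-ups of $C_3$ have $t(C_3,T)=1/9$ and $t(C_6,T)\to5/486\approx0.01029$, while Conjecture~\ref{conj:2} predicts a minimum of about $0.01070$. We show that for $6$-cycles the transitive blow-ups of large carousel tournaments are optimal.

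\begin{theo}\label{thm:six}
There is $\epsilon>0$ such that
$$\varphi_6(s)\ge\frac{34s^2-s}{30}\qquad\mbox{for all } s\in\Big(\frac18-\epsilon,\frac18\Big].$$
For every sufficiently large odd $N$, equality holds at $s=\frac18(1-N^{-2})$ and is attained by transitive blow-ups of the $N$-vertex carousel tournament. The function $\varphi_6$ is not differentiable at any of these points.
\end{theo}

In particular $\varphi_6(1/8)=13/960$, which answers the question on $6$-cycles in regular tournaments recorded in \cite{MT}. This one value can also be obtained from the majorization argument in \cite{FH}.

The proofs in \cite{CGKN,MT} optimize over the possible eigenvalues of the adjacency matrix. Our proof of Theorem~\ref{thm:odd} works with matrix entries instead. Its key is an identity which expresses the symmetric part of the $(n+2)$-th power of a tournament matrix as a {\it monotone} linear function of the symmetric part of the $n$-th power. This lets us carry a rank-one lower bound through the recursion. We estimate the resulting functions by Jensen's inequality, as in the entropy proof of the Blakley--Roy inequality \cite{BR,LS}; a random $3$-cycle is also used for an entropy argument on regular tournaments in \cite{KKKLV}. For Theorem~\ref{thm:six}, we switch the tournament to a nearly transitive one and reduce the problem to an inequality for functions of one variable.

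In Section~\ref{sec:identity} we prove the identity. Section~\ref{sec:cycles} contains the proofs of Theorems~\ref{thm:odd} and~\ref{thm:even}, and Section~\ref{sec:4k+2} those of Theorems~\ref{thm:false} and~\ref{thm:six}. We end with some remarks and two conjectures.

\section{Symmetric parts of powers}\label{sec:identity}

\subsection{Some preliminaries}
We use tournament limits as in \cite{CGKN,GKLV}. A {\it kernel} on a probability space $\Omega$ is a bounded measurable function on $\Omega^2$. Kernels act on functions and are multiplied as integral operators. We write $K^{\top}(x,y)=K(y,x)$, $\sym K=(K+K^{\top})/2$ and $\tr K=\int K(x,x)\,dx$. The pointwise product of two kernels is $K\circ K'$, and $(\xi\otimes\xi)(x,y)=\xi(x)\xi(y)$. Inequalities between kernels are pointwise. The all-one function and kernel are $\one$ and $J$, and $\|\cdot\|$ is the $L^2$-norm.

A {\it tournamenton} is a kernel $W\ge0$ with $W+W^{\top}=J$. We always write
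$$M=2W=J+B,\qquad d=B\one,\qquad p_\ell=\tr M^\ell.$$
Thus $M\ge0$, $B^{\top}=-B$ and $|B|\le1$. We call $W$ {\it regular} if $d=0$ almost everywhere.

An $n$-vertex tournament $T$ defines a tournamenton $W_T$ on $[0,1]$: replace the vertices by intervals of length $1/n$, and orient each interval transitively. For $W_T$, the kernel $B$ takes the values $\pm1$ off the diagonal, and
\begin{equation}\label{eq:finite}
p_3=8\,t(C_3,T),\qquad p_\ell=2^\ell\, t(C_\ell,T)+o(1).
\end{equation}
Conversely, given $W$, sample independent points $x_1,\dots,x_n$ and orient each pair from $i$ to $j$ with probability $W(x_i,x_j)$. These {\it $W$-random} tournaments have $t(C_\ell,\cdot)\to 2^{-\ell}p_\ell$ almost surely.

The {\it ordered sum} of tournamentons $W_1,\dots,W_k$ places them on disjoint parts, each of measure $1/k$, and directs all arcs from earlier to later parts. Every cycle stays in one part, so the ordered sum has $p_\ell=k^{-\ell}\sum_ip_\ell(W_i)$.

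\subsection{A monotone recursion}
Fix a tournamenton. For $n\ge1$ let $S_n=\sym M^n$, so that $S_1=J$ and $p_n=\tr S_n$. For a symmetric kernel $S$, define
$$\cL S=\sym\big(M(M\circ S)M\big).$$
Since $M\ge 0$, the linear map $\cL$ is monotone: $S\ge S'$ implies $\cL S\ge\cL S'$.

\begin{lem}\label{lem:identity}
For every $n\ge1$ we have $S_{n+2}=\cL S_n$.
\end{lem}
\begin{proof}
Let $K=M^n$ and $E=K-M\circ S_n$. Since $2-M(x,y)=M(y,x)$,
$$2E(x,y)=K(x,y)M(y,x)-M(x,y)K(y,x).$$
Hence $E^{\top}=-E$. Moreover $K$ commutes with $M$, so
$$2\int E(x,y)\,dy=(KM)(x,x)-(MK)(x,x)=0\quad\mbox{for every }x.$$
Therefore $EJ=JE=0$, and $MEM=BEB$ is antisymmetric. It follows that $MKM$ and $M(M\circ S_n)M$ have the same symmetric part.
\end{proof}

Next we compute $\cL$ on kernels of rank one. For a bounded function $\xi\ge0$, let
$$\tau_\xi(x)=\iint M(x,y)M(y,z)M(z,x)\,\xi(y)\xi(z)\,dy\,dz.$$
This is a weighted count of the $3$-cycles through $x$. We write $\tau=\tau_{\one}$, so that $\int\tau=p_3$.

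\begin{lem}\label{lem:rankone}
For every bounded $\xi\ge 0$ and all $x,x'$,
$$\cL(\xi\otimes\xi)(x,x')=\frac{\tau_\xi(x)+\tau_\xi(x')}{2}+\frac{\big(M\xi(x)-M\xi(x')\big)^2}{2}.$$
In particular, $\cL(\xi\otimes\xi)\ge\sqrt{\tau_\xi}\otimes\sqrt{\tau_\xi}$.
\end{lem}
\begin{proof}
Let $R=M\circ(\xi\otimes\xi)$ and $P=MRM$. Then $P(x,x)=\tau_\xi(x)$ and $\sym R=\xi\otimes\xi$. Put $\phi(y)=M(x,y)-M(x',y)$. Since $M(z,x')-M(z,x)=\phi(z)$, we get
$$P(x,x')+P(x',x)-P(x,x)-P(x',x')=\iint\phi(y)R(y,z)\phi(z)\,dy\,dz=\Big(\int\phi\,\xi\Big)^2.$$
This is the stated identity. The last assertion follows from the AM--GM inequality.
\end{proof}

Taking $\xi=\one$ in the two lemmas gives
\begin{equation}\label{eq:S3}
S_3(x,x')=\frac{\tau(x)+\tau(x')}{2}+\frac{(d(x)-d(x'))^2}{2}.
\end{equation}

\section{Lower bounds for cycles of any length}\label{sec:cycles}
By \eqref{eq:finite}, it suffices to prove Theorems~\ref{thm:odd} and~\ref{thm:even} for tournamentons, and we may assume $p_3>0$. Throughout this section, $(X,Y,Z)$ is a random triple with density $M(x,y)M(y,z)M(z,x)/p_3$. By cyclic symmetry, each of $X,Y,Z$ has density $\tau/p_3$. Since $t\log t$ is strictly convex,
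\begin{equation}\label{eq:h}
h:=\Ex\log\tau(X)=\frac1{p_3}\int\tau\log\tau\ge\log p_3,
\end{equation}
with equality only if $\tau=p_3$ almost everywhere.

\subsection{Proof of Theorem~\ref{thm:odd}}

\begin{lem}\label{lem:iterate}
Let $\psi\ge0$ be bounded with $\Ex\log\psi(X)>-\infty$, and suppose that $S_n\ge\sqrt\psi\otimes\sqrt\psi$. Then for every $m\ge1$,
$$p_{n+2m}\ge p_3\exp\big((m-1)h+\Ex\log\psi(X)\big).$$
\end{lem}
\begin{proof}
Let $\psi_0=\psi$ and $\psi_{i+1}=\tau_{\sqrt{\psi_i}}$. These functions are bounded. By Lemmas~\ref{lem:identity} and~\ref{lem:rankone} and the monotonicity of $\cL$, induction gives $S_{n+2i}\ge\sqrt{\psi_i}\otimes\sqrt{\psi_i}$ for all $i\ge0$. By definition,
$$\psi_{i+1}(X)=\tau(X)\,\Ex\Big[\sqrt{\psi_i(Y)\psi_i(Z)}\ \Big|\ X\Big].$$
Take logarithms, apply Jensen's inequality and average over $X$. As $X,Y,Z$ have the same distribution, we obtain $\Ex\log\psi_{i+1}(X)\ge h+\Ex\log\psi_i(X)$. Finally,
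$$p_{n+2m}=\tr S_{n+2m}\ge\int\psi_m=p_3\,\Ex\sqrt{\psi_{m-1}(Y)\psi_{m-1}(Z)}\ge p_3\exp\big(\Ex\log\psi_{m-1}(X)\big),$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Write $\ell=2m+1$ and apply Lemma~\ref{lem:iterate} with $n=1$ and $\psi=\one$. By \eqref{eq:h},
\begin{equation}\label{eq:odd}
p_\ell\ge p_3\,e^{(m-1)h}\ge p_3^{\,m},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
We have $2^{-\ell}(8s)^{(\ell-1)/2}\le\varphi_\ell(s)\le g_\ell(s)$, and the outer terms agree at $s=1/(8k^2)$. For any $s>0$, write $8s=kz^3+y^3$ as in \eqref{eq:g}. Then $2^\ell g_\ell(s)\le z^{\ell-1}$ and
$$8s=z^2-y(z^2-y^2)\ge z^2(1-2z/5).$$
In particular $z\le4\sqrt s$, and Bernoulli's inequality gives $(8s)^{(\ell-1)/2}\ge z^{\ell-1}(1-\ell\sqrt s\,)$. The second claim follows.
\end{proof}

\subsection{The extremal limits}

\begin{theo}\label{thm:equality}
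Let $\ell\ge5$ be odd and let $W$ be a tournamenton with $p_3>0$. Then $p_\ell=p_3^{(\ell-1)/2}$ if and only if $W$ is, up to a null set, an ordered sum of $k$ regular tournamentons for some $k$. In that case $p_3=1/k^2$.
\end{theo}
\begin{proof}
A regular tournamenton has $JB=BJ=0$, so $p_n=1+\tr B^n=1$ for odd $n\ge3$. An ordered sum of $k$ of them therefore has $p_n=k^{1-n}$, and equality holds.

Conversely, suppose that $\ell=2m+1$ and $p_\ell=p_3^m$. As $m\ge2$, \eqref{eq:h} and \eqref{eq:odd} force $\tau=p_3$ almost everywhere. Then $S_3\ge p_3S_1$ almost everywhere by \eqref{eq:S3}, and applying $\cL$ repeatedly gives $S_{\ell-2}\ge p_3^{m-2}S_3$. By Lemma~\ref{lem:identity},
$$p_\ell=p_3\,\Ex\, S_{\ell-2}(Y,Z)\ge p_3^m+\tfrac12p_3^{m-1}\,\Ex\big(d(Y)-d(Z)\big)^2 .$$
Hence $d(X)=d(Y)=d(Z)$ almost surely. The pair $(Y,Z)$ has density $M(y,z)M^2(z,y)/p_3$, and
$$M^2(z,y)-M^2(y,z)=2\big(d(z)-d(y)\big).$$
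So $M(y,z)=0$ for almost all pairs with $d(y)<d(z)$; that is, the level sets of $d$ are ordered transitively.

Almost all $3$-cycles lie in a single level set, and $\tau>0$ almost everywhere. Thus almost every point belongs to a level set $V$ of positive measure $|V|$. On such a set, $x\mapsto\int_VB(x,y)\,dy$ is almost everywhere constant and has integral zero. So $W$ is regular on $V$. It follows that $p_3|V|=\int_V\tau=|V|^3$, and all these sets have measure $\sqrt{p_3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}
For even lengths we start the recursion at $S_4$. The next lemma supplies the first bound.

\begin{lem}\label{lem:insert}
For all measurable $u,v:\Omega\to[0,2]$, we have $\langle u,M^2v\rangle\ge\frac16\langle u,Mv\rangle^{3/2}$.
\end{lem}
\begin{proof}
Let $a=Mv$, $b=M^{\top}u$, $\alpha(t)=\int_{\{a>t\}}u$ and $\beta(t)=\int_{\{b>t\}}v$. Using $u\le2$ and $\sym M=J$, we get
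$$2\langle u,M^2v\rangle\ge\iint u(x)u(y)M(x,y)\min\{a(x),a(y)\}\,dx\,dy=\int_0^\infty\alpha(t)^2\,dt.$$
Symmetrically, $2\langle u,M^2v\rangle\ge\int_0^\infty\beta(t)^2\,dt$. Take any $\theta>0$ with $\theta^3\ge2\langle u,M^2v\rangle$. Since $\alpha$ and $\beta$ are non-increasing, $\alpha(\theta),\beta(\theta)\le\theta$.

Now consider $\langle u,Mv\rangle=\iint u(x)M(x,y)v(y)\,dx\,dy$. By the Cauchy--Schwarz inequality, the pairs with $a(x)\le\theta$ contribute
$$\int_{\{a\le\theta\}}ua=\int_0^\theta\big(\alpha(t)-\alpha(\theta)\big)\,dt\le\theta^2-\theta\alpha(\theta).$$
Likewise, those with $b(y)\le\theta$ contribute at most $\theta^2-\theta\beta(\theta)$. The remaining pairs contribute at most $2\alpha(\theta)\beta(\theta)\le\theta\alpha(\theta)+\theta\beta(\theta)$. Hence $\langle u,Mv\rangle\le2\theta^2$ for every such $\theta$, which gives the claim with the constant $1/(4\sqrt2)>1/6$.
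\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Lemma~\ref{lem:insert} with $u=M(x,\cdot)$ and $v=M(\cdot,x')$ shows that $M^4(x,x')\ge\frac16M^3(x,x')^{3/2}$. By convexity and \eqref{eq:S3},
$$S_4(x,x')\ge\tfrac16S_3(x,x')^{3/2}\ge\sqrt{\psi(x)\psi(x')},\qquad\mbox{where }\psi=\tfrac16\tau^{3/2}.$$
Thus $p_4\ge\int\psi\ge\frac16p_3^{3/2}$. For $\ell=4+2m$ with $m\ge1$, Lemma~\ref{lem:iterate} and \eqref{eq:h} give $p_\ell\ge\frac16p_3\,e^{(m+1/2)h}\ge\frac16p_3^{(\ell-1)/2}$.
\end{proof}

\section{Cycles of length $4k+2$}\label{sec:4k+2}
As in \cite{CGKN}, we expand $(J+B)^\ell$ into words in $J$ and $B$. Let $m_{2i}=\|B^i\one\|^2$. The trace of a word that contains $J$ is the product of $\langle\one,B^a\one\rangle$ over the lengths $a$ of its maximal cyclic runs of $B$. This factor is $0$ for odd $a$ and $(-1)^{a/2}m_a$ for even $a$. Hence
\begin{equation}\label{eq:expand}
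p_3=1-3m_2,\qquad p_5=1-5m_2+5m_4,\qquad p_6=1-6m_2+3m_2^2+6m_4+\tr B^6.
\end{equation}
Since $m_2^2\le m_4\le1$ and $m_a\le m_4$ for $a\ge4$, we also have
\begin{equation}\label{eq:general}
p_\ell=1+\tr B^\ell-\ell m_2+O_\ell(m_4).
\end{equation}

Let $D(x,y)=\sgn(x-y)$ on $[0,1]$, which is the kernel $B$ of the transitive tournamenton. For bounded $f$, the function $Df$ is determined by $(Df)'=2f$ and $Df(1)=-Df(0)$. So $D$ has the eigenfunctions $e^{\mathbf{i}\pi nx}$ for odd $n\in\mathbb{Z}$, with eigenvalues $2/(\mathbf{i}\pi n)$. In particular, $\tr D^\ell=-\gamma_\ell$ when $\ell\equiv2\bmod4$ and $\ell\ge6$. Note that $\gamma_6=2/15$.

\subsection{Proof of Theorem~\ref{thm:false}}
Given $f:[0,1]\to[-1,1]$, put the measure $\frac12(1+\sigma f(x))\,dx$ on the pairs $(x,\sigma)\in[0,1]\times\{\pm1\}$. Let $W^f$ be the tournamenton with
$$B\big((x,\sigma),(y,\sigma')\big)=\sigma\sigma'D(x,y).$$
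The signs cancel around any cycle, so $\tr B^\ell=\tr D^\ell$. Also $B^i\one(x,\sigma)=\sigma D^if(x)$ for $i\ge 1$, so $m_{2i}=\|D^if\|^2$.

For odd $N$, let $f_N(x)=(-1)^{\lfloor Nx\rfloor}$. At $x=i/N+r$ with $0\le r<1/N$, we have $Df_N(x)=(-1)^i(2r-1/N)$ and $D^2f_N(x)=(-1)^i\,2r(r-1/N)$. Therefore
\begin{equation}\label{eq:euler}
\|Df_N\|^2=\frac1{3N^2},\qquad\|D^2f_N\|^2=\frac2{15N^4}.
\end{equation}
In $W^{f_N}$ each of the $N$ intervals is transitive, and the $j$-th interval dominates the $i$-th exactly when $i-j\in\{1,3,\dots,N-2\}$ modulo $N$. Multiplication by $-1/2$ in $\mathbb{Z}_N$ maps this set to $\{1,\dots,\frac{N-1}2\}$. So $W^{f_N}$ is the limit of the transitive blow-ups of the $N$-vertex carousel tournament.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Write $8s=(1-q)/k^2$ with $q>0$ small. The implied constants below depend on $k$ and $\ell$. Let $N$ be the largest odd integer with $N\le q^{-1/2}$, and let $f=N\sqrt q\,f_N$. By \eqref{eq:euler}, $W^f$ has $m_2=q/3$ and $m_4=O(q^2)$. By \eqref{eq:expand} and \eqref{eq:general}, the ordered sum of $k$ copies of $W^f$ has $p_3=8s$ and
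$$p_\ell=k^{1-\ell}\big(1-\gamma_\ell-\ell q/3+O(q^2)\big).$$
On the other hand, the parameters in \eqref{eq:g} satisfy $\lfloor1/z\rfloor=k$ and $(1-y)^3+k^2y^3=1-q$, with $y\to0$ as $q\to0$. So $y=q/3+O(q^2)$ and
$$2^\ell(1-\gamma_\ell)\,g_\ell(s)=k^{1-\ell}(1-\gamma_\ell)\big(1-\ell q/3+O(q^2)\big).$$
This exceeds $p_\ell$ by $k^{1-\ell}\gamma_\ell\,\ell q/3+O(q^2)$, which is positive for small $q$.
\end{proof}

\subsection{Three lemmas for $6$-cycles}
The first lemma will show that a tournament with few $6$-cycles and nearly $1/8$ as its density of $3$-cycles can be switched to a nearly transitive one.

\begin{lem}\label{lem:five}
Every tournamenton satisfies $m_4\le\frac2{15}-\frac{p_3}{720}$.
\end{lem}
\begin{proof}
Let $H$ be the $W$-random tournament on five vertices, and let $c_3$ and $c_5$ be its numbers of $3$-cycles and $5$-cycles. Then $\Ex c_3=\frac52p_3$ and $\Ex c_5=\frac34p_5$. By \eqref{eq:expand},
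$$\frac2{15}-m_4=\frac{p_3}3-\frac{p_5}5=\frac2{15}\,\Ex(c_3-2c_5).$$
So we must show that $\Ex(c_3-2c_5)\ge p_3/96$.

If $H$ is not strongly connected, then $c_5=0$. There are six strongly connected tournaments on five vertices (see \cite{Moon}):
\begin{center}
\begin{tabular}{llcc}
\hline
& description & $c_3$ & $c_5$\\
\hline
$H_1$ & $C_3$ with one vertex replaced by a transitive triple & 3 & 1\\
$H_2$ & $C_3$ with one vertex replaced by a $3$-cycle & 4 & 3\\
$H_3$ & $C_3$ with two vertices replaced by arcs & 4 & 1\\
$H_4$ & the transitive tournament with its Hamilton path reversed & 3 & 1\\
$H_5$ & the carousel on $\mathbb{Z}_5$ with the arc from $0$ to $1$ reversed & 4 & 2\\
$H_6$ & the carousel on $\mathbb{Z}_5$ & 5 & 2\\
\hline
\end{tabular}
\end{center}
Only $H_2$ has $c_3-2c_5<0$. Each of $H_1$ and $H_2$ has a unique arc that forms a $3$-cycle with all three other vertices. Condition on a given pair being such an arc, and on the two points sampled for its ends. The other three points are then independent and identically distributed. Since $p_3\le1$ on every probability space, they span a $3$-cycle with probability at most $1/4$. Hence $\Pr(H\cong H_2)\le\frac13\Pr(H\cong H_1)$, and together $H_1$ and $H_2$ contribute at least $\frac13\Pr(H\cong H_1)$ to $\Ex(c_3-2c_5)$.

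Call $H$ {\it good} if it contains a $3$-cycle and has two vertices with the same out-neighbors among the other three. A strongly connected good tournament arises by doubling a vertex of the unique strongly connected $4$-vertex tournament, so it is $H_1$ or $H_3$. Thus every good tournament has $c_3-2c_5\ge1$, and $\Ex(c_3-2c_5)\ge\frac13\Pr(H\mbox{ is good})$. The first three vertices span a $3$-cycle with probability $p_3/4$. Given their points and the arcs among them, the last two vertices attach to them independently, with the same distribution on eight patterns. So $\Pr(H\mbox{ is good})\ge p_3/32$, which completes the proof.
\end{proof}

The second lemma replaces $B$ by $D$ with an error that is linear in $p_3$. We use the following theorem of Strassen \cite{Strassen}. If bounded real random variables $S$ and $U$ satisfy $\Ex\phi(S)\le\Ex\phi(U)$ for all convex $\phi$, then they can be coupled so that $\Ex[U\mid S]=S$.

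\begin{lem}\label{lem:couple}
Consider a tournamenton on $[0,1]$ and a measurable $f:[0,1]\to[-1,1]$. There is $\tilde f:[0,1]\to[-1,1]$ such that $v=D\tilde f$ and $u=Dv$ satisfy
$$\big|\,\|Bf\|^2-\|v\|^2\,\big|\le5p_3\qquad\mbox{and}\qquad\|B^2f\|^2\ge\|u\|^2-4\|v\|_\infty\, p_3.$$
\end{lem}
\begin{proof}
Let $\rho=W\one=(1+d)/2$. Every measurable set $A$ satisfies Landau's condition \cite{Landau}
$$\int_A\rho\ge\iint_{A\times A}W=|A|^2/2,$$
with equality for $A=[0,1]$. Equivalently, $\rho$ is dominated in the convex order by a uniform variable on $[0,1]$. By Strassen's theorem, there are uniform variables $X,U$ on $[0,1]$ with $\Ex[U\mid X]=\rho(X)$. Put $\zeta=U-\rho(X)$ and $\tilde f(U)=\Ex[f(X)\mid U]$. Then $\Ex[\zeta\mid X]=0$ and
$$\Ex[U\zeta]=\Ex\zeta^2=\frac13-\frac{1+m_2}4=\frac{p_3}{12}.$$

We work on the probability space of pairs $\omega=(X,U)$, where we set $B(\omega,\omega')=B(X,X')$ and $D(\omega,\omega')=\sgn(U-U')$. We regard $f$ as a function of $X$, and $u,v$ as functions of $U$. This changes none of the norms in the statement, and now $Df=v$. Let $E=B-D$. Then $E^{\top}=-E$, $|E|\le2$ and $E\one=-2\zeta$. As $E(\omega,\omega')(U-U')\le0$,
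\begin{equation}\label{eq:E1}
\iint|E(\omega,\omega')|\,|U-U'|\,d\omega\,d\omega'=-2\langle U,E\one\rangle=\frac{p_3}3.
\end{equation}

We draw two consequences. First, let $e(\omega)=\int|E(\omega,\omega')|\,d\omega'$. The points $\omega'$ with $|U-U'|\le r$ contribute at most $4r$ to $e(\omega)$, so
$$\int|E(\omega,\omega')|\,|U-U'|\,d\omega'\ge\int_0^{e(\omega)/4}\big(e(\omega)-4r\big)\,dr=e(\omega)^2/8.$$
With \eqref{eq:E1}, this gives $\|Ef\|^2\le\|e\|^2\le8p_3/3$.

Second, let $g$ be a function of $X$ with $|g|\le1$, and let $\phi$ be an $L$-Lipschitz function of $U$. We have
$$E\phi(\omega)=-2\zeta\,\phi(\rho(X))-2\zeta\big(\phi(U)-\phi(\rho(X))\big)+\int E(\omega,\omega')\big(\phi(U')-\phi(U)\big)\,d\omega'.$$
The first term is orthogonal to $g$. The other two have $L^1$-norms at most $Lp_3/6$ and $Lp_3/3$. Therefore
\begin{equation}\label{eq:E2}
|\langle g,E\phi\rangle|\le Lp_3/2.
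\end{equation}

Since $Bf=v+Ef$, we have $\|Bf\|^2-\|v\|^2=\|Ef\|^2-2\langle f,Ev\rangle$. As $v$ is $2$-Lipschitz, this has absolute value at most $8p_3/3+2p_3\le5p_3$.

For the second claim, let $w=Du$. Both $u$ and $w$ are $2\|v\|_\infty$-Lipschitz, and $Bf$ is a function of $X$ with $|Bf|\le1$. Using $-\langle w,v\rangle=\|u\|^2$ and \eqref{eq:E2}, we obtain
$$\langle u,B^2f\rangle=-\langle w+Eu,Bf\rangle=\|u\|^2+\langle f,Ew\rangle-\langle Bf,Eu\rangle\ge\|u\|^2-2\|v\|_\infty\, p_3.$$
The claim follows because $\|B^2f\|^2\ge2\langle u,B^2f\rangle-\|u\|^2$.
\end{proof}

For the third lemma, let $F(r)=32\,g_5(r/8)$ on $[0,1]$, so that $F(kz^3+y^3)=kz^5+y^5$ in the notation of \eqref{eq:g}. Ma and Tang \cite[Theorem~1.4]{MT} proved that every non-negative sequence with $\sum x_i=1$ satisfies
\begin{equation}\label{eq:norms}
\sum x_i^5\ge F\Big(\sum x_i^3\Big).
\end{equation}
Appending many small entries and using continuity shows that $\sum x_i\le1$ is enough. We have $r^2\le F(r)\le r$, the first inequality by Cauchy--Schwarz. Away from the points $1/n^2$,
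\begin{equation}\label{eq:Fprime}
F'(r)=\tfrac53(z^2+y^2)\le7r,
\end{equation}
since $r\ge kz^3\ge z^2/2$. In particular, the left and right derivatives of $F$ at $1/n^2$ are $\frac5{3n^2}$ and $\frac{10}{3n^2}$ for $n\ge2$.

The next inequality is of Landau--Kolmogorov type. Its proof uses the classical idea of comparing a function with parabolic arcs, as in \cite{Kolmogorov}.

\begin{lem}\label{lem:arch}
Let $\tilde f:[0,1]\to[-1,1]$ be measurable, $v=D\tilde f$ and $u=Dv$. Then
$$\|u\|^2\ge\tfrac{32}{15}F\big(\tfrac34\|v\|^2\big)\qquad\mbox{and}\qquad\|v\|_\infty^3\le3\|v\|^2.$$
\end{lem}
\begin{proof}
Extend $u$ and $v$ to $\mathbb{R}$ by $u(x+1)=-u(x)$ and $v(x+1)=-v(x)$. Then $u'=2v$ and $v$ is $2$-Lipschitz. Let $\eta=\|v\|_\infty\le1$. Integrating around a maximum of $|v|$ gives $\|v\|^2\ge2\int_0^{\eta/2}(\eta-2r)^2\,dr=\eta^3/3$, which is the second claim.

Choose a zero $x_0$ of $u$, and let $I_1,I_2,\dots$ be the components of the set of $x\in(x_0,x_0+1)$ with $u(x)v(x)\ne0$. Since $u'=0$ almost everywhere on $\{u=0\}$, we have $\|v\|^2=\sum_i\int_{I_i}v^2$. On $I_i$ the function $|u|$ is strictly monotone. Let $a_i$ be the end at which it is larger, and define $x_i>0$ so that $|u|$ varies by $2x_i^2$ on $I_i$. As $uv$ vanishes at both ends and $u(a_i)\neq0$, we have $v(a_i)=0$. From $|u'|=2|v|$ and $|v'|\le2$ it follows that
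$$\tfrac12v(x)^2\le|u(a_i)|-|u(x)|\le2(x-a_i)^2\qquad\mbox{for }x\in I_i.$$
The second inequality gives $|I_i|\ge x_i$ and
$$\int_{I_i}u^2\ge\int_0^{x_i}(2x_i^2-2r^2)^2\,dr=\tfrac{32}{15}x_i^5.$$
The first, with the substitution $t=|u(a_i)|-|u(x)|$, gives
$$\int_{I_i}v^2\le\frac12\int_0^{2x_i^2}\sqrt{2t}\,dt=\tfrac43x_i^3.$$
Thus $\sum x_i\le1$, $\sum x_i^3\ge\frac34\|v\|^2$ and $\|u\|^2\ge\frac{32}{15}\sum x_i^5$. Now apply \eqref{eq:norms} and the monotonicity of $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:six}}
Let $W=W_T$ for a tournament $T$. Put $q=1-p_3=3m_2$ and $\Phi(q)=\frac{64}5F(q/4)$. We claim that if $q$ is smaller than a suitable absolute constant, then
\begin{equation}\label{eq:six}
p_6\ge\frac{13}{15}-2q+\frac{q^2}3+\Phi(q).
\end{equation}
Let $\delta=\frac2{15}+\tr B^6$. By \eqref{eq:expand}, the claim is equivalent to $6m_4+\delta\ge\Phi(q)$. We may therefore assume that $\delta\le\Phi(q)\le4q$.

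For $x\in[0,1]$, let $f_x=B(x,\cdot)$, which equals $\pm1$ almost everywhere. Let $B_x=(f_x\otimes f_x)\circ B$. This defines the tournamenton obtained by {\it switching} at $x$, that is, by reversing all arcs between the out-neighbors and the in-neighbors of $x$. Multiplication by $f_x$ is an isometric involution which conjugates $B$ to $B_x$. Hence
$$-B^6(x,x)=\|B^2f_x\|^2=\|B_x^2\one\|^2,\qquad m_2=\|B_xf_x\|^2,\qquad m_4=\|B_x^2f_x\|^2.$$
The first identity shows that $\delta$ is the average of $\frac2{15}-\|B_x^2\one\|^2$ over $x$. By Lemma~\ref{lem:five}, there is an $x$ for which $p:=\tr(J+B_x)^3$ satisfies $0\le p\le720\,\delta$.

Apply Lemma~\ref{lem:couple} to $B_x$ and $f_x$, and let $\tilde q=3\|v\|^2$. Then $|q-\tilde q|\le15p$, so $\tilde q=O(q)$. By Lemma~\ref{lem:arch}, $\|v\|_\infty=O(q^{1/3})$. By \eqref{eq:Fprime} and the monotonicity of $F$, we have $\Phi(\tilde q)\ge\Phi(q)-84qp$. Lemmas~\ref{lem:couple} and~\ref{lem:arch} now give
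$$6m_4+\delta\ge\Phi(\tilde q)-24\|v\|_\infty\, p+\frac p{720}\ge\Phi(q)+\Big(\frac1{720}-84q-24\|v\|_\infty\Big)p.$$
The bracket is positive for small $q$, and \eqref{eq:six} follows.

By \eqref{eq:finite} and continuity, $64\,\varphi_6(s)$ is at least the right side of \eqref{eq:six} at $q=1-8s$, for all $s$ close enough to $1/8$. Since $\Phi(q)\ge\frac45q^2$, we get
$$64\,\varphi_6(s)\ge\frac{13}{15}-2q+\frac{17}{15}q^2=64\cdot\frac{34s^2-s}{30}.$$
By \eqref{eq:expand} and \eqref{eq:euler}, the tournamenton $W^{f_N}$ has $q=N^{-2}$ and $p_6=\frac{13}{15}-2q+\frac{17}{15}q^2$. So equality holds at $s=\frac18(1-N^{-2})$ for all large odd $N$.

Finally, at $q=N^{-2}$ we have $q/4=(2N)^{-2}$. There the right side of \eqref{eq:six} has a left derivative strictly smaller than its right derivative. A function that lies above it and agrees with it at this point cannot be differentiable there. This completes the proof of Theorem~\ref{thm:six}. \qed

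\section{Concluding remarks}
Inequality \eqref{eq:odd} holds on finite probability spaces too, so it has a form with no error term. If an $n$-vertex tournament has adjacency matrix $A$ and contains $c_3$ cycles of length three, then for every odd $\ell$,
$$\tr(I+2A)^\ell\ge n\Big(1+\frac{24c_3}{n}\Big)^{(\ell-1)/2},$$
where $\tr$ is now the usual matrix trace.

To obtain the exact value of $\varphi_\ell$ between the densities $1/(8k^2)$, one has to keep the square term that we discard in Lemma~\ref{lem:rankone}. Indeed, the tournamentons $\frac12+\phi(x)-\phi(y)$ with $0\le\phi\le\frac12$, found in \cite{CGKN}, have the same cycle densities as the conjectured constructions with two parts, and for them this term generally contributes. A sharp bound for $4\mid\ell$ needs a further idea, since our proof of Theorem~\ref{thm:even} treats all even lengths alike.

For $\ell\equiv2\bmod4$, our counterexamples do not affect Conjecture~\ref{conj:2} at the densities $1/(8k^2)$ themselves. Theorem~\ref{thm:six} suggests the following two statements.

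\begin{conj}
We have $\varphi_6(s)\ge(34s^2-s)/30$ for all $s\in[0,1/8]$.
\end{conj}

\begin{conj}
Let $\ell\ge10$ with $\ell\equiv2\bmod4$. For every sufficiently large odd $N$, transitive blow-ups of the $N$-vertex carousel tournament attain $\varphi_\ell\big(\frac18(1-N^{-2})\big)$.
\end{conj}

\end{document}
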